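# A zero–two law for Ornstein–Uhlenbeck semigroups in L¹, with a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van Neerven and Priola proved that an Ornstein–Uhlenbeck semigroup satisfies $\|P(t)-P(s)\|=2$ for $t\ne s$ in $L^1$ of its nondegenerate invariant Gaussian measure, provided the drift semigroup is eventually compact and its generator has nonempty spectrum. We prove this in half a page by applying $P(t)$ to exponentials of linear functionals. The proof needs neither compactness nor spectral theory, and it determines the norm in every case. We also give short proofs of their norm theorems on spaces of continuous functions.

## 1. Introduction

### Setting

Let $S$ be a $C_0$-semigroup with generator $A$ on a real Banach space $E$. Let $B$ be a bounded operator from a real Hilbert space $H$ into $E$. For $u\in E^*$ and $t\ge0$, put

$$
u_t=S(t)^*u,\qquad q_t(u)=\int_0^t\|B^*u_r\|^2\,dr .
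$$

As in [NP], we assume that for each $t$ there is a centred Gaussian Radon measure $\mu_t$ on $E$ under which every $u\in E^*$ has variance $q_t(u)$. The Ornstein–Uhlenbeck semigroup is

$$
P(t)f(x)=\int_E f(S(t)x+y)\,d\mu_t(y). \tag{1}
$$

Except in the appendix, we also make the invariant measure assumption of [NP]:

**(H)** There is a centred Gaussian Radon measure $\mu$ on $E$ under which every $u\in E^*$ has variance $q(u):=\lim_{t\to\infty}q_t(u)<\infty$.

In the notation of [NP], $\mu=\mu_\infty$ and $q(u)=\langle Q_\infty u,u\rangle$. The semigroup law gives

$$
q(u_t)=\int_t^\infty\|B^*u_r\|^2\,dr=q(u)-q_t(u). \tag{2}
$$

Thus, if $X$ and $Y$ are independent with laws $\mu$ and $\mu_t$, then $S(t)X+Y$ has law $\mu$. By Fubini's theorem, formula (1) defines a contraction on $L^1(\mu)$. This is the usual extension of $P(t)$ from $C_b(E)$.

### Previous results

The main theorem of van Neerven and Priola [NP, Theorem 3.5] states that if $S$ is eventually compact and $\sigma(A)\neq\emptyset$, then

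$$
\|P(t)-P(s)\|_{\mathcal L(L^1(\mu))}=2\qquad\text{for all } t,s\ge0,\ t\ne s. \tag{3}
$$

The case $E=\mathbb R^d$ is their Theorem 3.4. When $\mu$ is degenerate, the spectral hypothesis must be read on the support of $\mu$, as it is in their proof. Otherwise the statement is false (see Section 3).

Their proof has four stages.

1. A Riesz projection reduces the problem to finite dimensions. This uses eventual compactness.
2. Conjugation by the Gaussian density, with a generator computation of Metafune, Pallara and Priola [MPP], produces another Ornstein–Uhlenbeck semigroup on $L^1(\mathbb R^d,dx)$.
3. The limit-class method of Davies and Simon [DS] compares that semigroup with its drift semigroup.
4. A disjoint-support argument handles the drift semigroup.

We know of no other proof of (3) in this generality. Kozhan [Ko] later obtained norm discontinuity, without the value 2, when $\mu$ is nondegenerate and $A^*$ has an eigenvalue. His proof rests on the finite-dimensional description of the $L^1$-spectrum in [MPP].

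### What is new

**Theorem 1.** *Assume* (H), *and let $0\le s<t$. Then*

$$
\|P(t)-P(s)\|_{\mathcal L(L^1(\mu))}=
\begin{cases}
2&\text{if } S(s)B\ne0,\\
0&\text{if } S(s)B=0.
\end{cases}
$$

This contains the theorem of van Neerven and Priola and Kozhan's discontinuity result (Corollary 2). The proof uses none of the four stages above. Its only integral computation is $\mathbb E\,e^{Z}=e^{\operatorname{Var}(Z)/2}$ for a centred real Gaussian variable $Z$.

The two formulas it relies on are classical, and we derive both. The action of $P(t)$ on exponentials expresses the fact that $P(t)$ is a second quantized operator [CG]. Exponentials are also the standard test functions for the sharpness of Nelson's hypercontractivity theorem [Ne]. The lower bound on their distance is the Hellinger integral estimate, familiar from Kakutani's work [Ka]. Our contribution is to observe that these formulas settle the problem directly.

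## 2. Proof of Theorem 1

**Step 1: $P(t)$ maps exponentials to exponentials.** For $u\in E^*$, let

$$
e_u(x)=\exp\bigl(u(x)-\tfrac12q(u)\bigr).
$$

Then $e_u>0$ and $\int e_u\,d\mu=1$. By (1) and (2),

$$
P(t)e_u(x)=\exp\bigl(u_t(x)+\tfrac12q_t(u)-\tfrac12q(u)\bigr)=e_{u_t}(x).
$$

**Step 2: distant exponentials are almost disjoint.** For $v,w\in E^*$, the parallelogram law for $q$ gives

$$
\sqrt{e_ve_w}=e^{-q(v-w)/8}\,e_{(v+w)/2}.
$$

Since $|a-b|\ge a+b-2\sqrt{ab}$ for $a,b\ge0$, integration yields

$$
\|e_v-e_w\|_{1}\ge 2-2e^{-q(v-w)/8}.
$$

Now test $P(t)-P(s)$ on the unit vector $e_{nu}$:

$$
2\ \ge\ \|P(t)-P(s)\|\ \ge\ \|e_{nu_t}-e_{nu_s}\|_1\ \ge\ 2-2e^{-n^2q(u_t-u_s)/8}.
$$

Letting $n\to\infty$, we see that the norm is $2$ unless $q(u_t-u_s)=0$ for every $u\in E^*$.

**Step 3: the exceptional case forces $S(s)B=0$.** Suppose that $q(u_t-u_s)=0$ for every $u$. Then $u_t=u_s$ $\mu$-almost everywhere, so $q(u_t)=q(u_s)$ for every $u$. Put $h=t-s$ and apply this to $u,u_h,u_{2h},\dots$ to get

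$$
q(u_s)=q(u_{s+h})=q(u_{s+2h})=\cdots .
$$

By (2), these are tails of a convergent integral, so $q(u_s)=0$. Hence $B^*u_r=0$ for almost every $r\ge s$. For each $\xi\in H$, the continuous function $r\mapsto u(S(r)B\xi)$ therefore vanishes on $[s,\infty)$. As $u$ and $\xi$ are arbitrary, $S(s)B=0$. This proves the first case of the theorem.

For the second case, suppose $S(s)B=0$ and let $r\ge s$. By (2), $q(u_r)=0$ and $q_r(u)=q(u)$ for every $u$. So the image of $\mu$ under $S(r)$ is $\delta_0$, and $\mu_r=\mu$. By (1), $P(r)f=\int f\,d\mu$ almost everywhere. In particular $P(t)=P(s)$. ∎

## 3. The theorem of van Neerven and Priola

Let $E_\mu$ be the closure of the range of $Q_\infty$. This is the support of $\mu$, and $\mu$ is nondegenerate exactly when $E_\mu=E$.

By the Cauchy–Schwarz inequality for the covariance form, a functional $u$ vanishes on $E_\mu$ if and only if $q(u)=0$. Since $q(u_t)\le q(u)$, the Hahn–Banach theorem shows that $E_\mu$ is invariant under $S$. Let $A_\mu$ be the generator of the restricted semigroup.

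**Corollary 2.** *Assume* (H). *Then* (3) *holds if and only if $S(s)|_{E_\mu}\ne0$ for every $s\ge0$. In particular,* (3) *holds in each of the following cases:*

- (a) $\sigma(A_\mu)\ne\emptyset$;
- (b) *$\mu$ is nondegenerate and $\sigma(A)\ne\emptyset$;*
- (c) *$B\ne0$ and every $S(t)$ is injective, as is automatic when $E=\mathbb R^d$.*

*Proof.* We have $S(s)|_{E_\mu}=0$ if and only if $q(u_s)=0$ for all $u$. As seen in Section 2, this is equivalent to $S(s)B=0$. Theorem 1 now gives the first assertion, and it gives (c) directly.

If $S(s)|_{E_\mu}=0$, then for every $\lambda\in\mathbb C$ the strong integral $\int_0^s e^{-\lambda r}S(r)\,dr$ inverts $\lambda-A_\mu$ on the complexification of $E_\mu$. Thus $\sigma(A_\mu)=\emptyset$. This proves (a), and (b) is the case $E_\mu=E$. ∎

Parts (a) and (b) give [NP, Theorem 3.5] without eventual compactness. Part (c) gives [NP, Theorem 3.4]. Part (b) also covers Kozhan's hypothesis, since every eigenvalue of $A^*$ lies in $\sigma(A)$.

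**The degenerate case.** The printed statements in [NP] do not mention degeneracy. Their proofs begin by replacing $E$ with $E_\mu$, but this replacement can make the spectrum empty. For instance, (3) fails for $E=\mathbb R$, $A=-1$ and $B=0$.

It can also fail with $B\neq0$. Let $N$ be the shift semigroup on $L^2(0,1)$, for which $N(1)=0$, and take

$$
E=L^2(0,1)\oplus\mathbb R,\qquad S(t)=N(t)\oplus e^{-t},\qquad H=\mathbb R,\qquad B\xi=(\xi\mathbf 1,0).
$$

All the covariance operators have trace at most $1$, so (H) holds. The operator $S(1)$ has rank one, and $-1\in\sigma(A)$. Yet $S(1)B=0$, so $P(1)=P(2)$ on $L^1(\mu)$.

A proviso on the support is therefore necessary. Since Corollary 2 is an equivalence, it covers every case in which (3) is true.

## Appendix. The norm theorems on continuous functions

This appendix is independent of Sections 2 and 3 and does not assume (H). It reproves Theorem 2.8, Corollary 2.5 and Theorem 2.11 of [NP], without the limit-class method, reproducing kernel spaces or the Feldman–Hájek theorem. The separate results of [NP] on spectra of generators are not treated here.

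Let $BUC^\circ(E)$ be the space of bounded uniformly continuous $f$ with $\|P(r)f-f\|_\infty\to0$ as $r\downarrow0$. Write $d(t,s)$ for the norm of $P(t)-P(s)$ on this space.

**Theorem 3** (van Neerven–Priola).

- (a) *$d(t,s)=2$ if and only if $S(t)\ne S(s)$ or $\mu_t\perp\mu_s$.*
- (b) *If $A\ne0$, there is $t_0>0$ such that $d(t,s)=2$ whenever $0\le s<t\le t_0$.*
- (c) *Suppose $h=t-s>0$ and $d(t,s)<2$. Suppose also that $\mu_h$ is nondegenerate, or that $P(h)$ maps bounded Borel functions to continuous functions. Then $E=E_0\oplus E_1$ with closed $S$-invariant summands, where $S$ is nilpotent on $E_0$, $S(h)=I$ on $E_1$, and $\dim E_1<\infty$.*

*Proof.* We first show that

$$
d(t,s)=\sup_{x\in E}\|\delta_{S(t)x}*\mu_t-\delta_{S(s)x}*\mu_s\|_{\rm var}. \tag{4}
$$

It suffices to show that the unit ball of $BUC^\circ(E)$ is norming for finite signed Radon measures. Lipschitz functions $f$ with $|f|\le1$ are norming, by the Hahn decomposition and inner regularity. Following [NZ, NP], we average such an $f$ in time:

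$$
f_\varepsilon(x)=\frac1\varepsilon\int_0^\varepsilon f(S(r)x)\,dr .
$$

Then $|f_\varepsilon|\le1$, and $f_\varepsilon\to f$ pointwise as $\varepsilon\downarrow0$. Each $f_\varepsilon$ is Lipschitz, say with constant $C_\varepsilon$, and

$$
\|P(r)f_\varepsilon-f_\varepsilon\|_\infty\le \frac{2r}{\varepsilon}+\int_E\min(2,C_\varepsilon\|y\|)\,d\mu_r(y).
$$

The right side tends to $0$ as $r\downarrow0$, because $\mu_r\to\delta_0$ weakly. Indeed, for $r\le1$ the measure $\mu_1$ is the convolution of $\mu_r$ with a symmetric measure. Hence $\mu_r(K^c)\le2\mu_1(K^c)$ for every compact absolutely convex $K$. The family is thus tight, and its characteristic functionals tend to $1$.

So $f_\varepsilon\in BUC^\circ(E)$, and dominated convergence gives (4). The same formula therefore gives the norm on $BUC(E)$ and on $C_b(E)$.

(a) If $S(t)=S(s)$, then (4) equals $\|\mu_t-\mu_s\|_{\rm var}$, which is $2$ exactly when $\mu_t\perp\mu_s$. Otherwise, choose $x$ and $u$ with $u(S(t)x)\ne u(S(s)x)$. At the point $nx$, the images under $u$ of the two measures in (4) are normal laws with fixed variances. The distance between their means tends to infinity with $n$, so $d(t,s)=2$.

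(b) Choose $x\in D(A)$ and $u\in E^*$ with $u(Ax)>0$. Then $r\mapsto u(S(r)x)$ is strictly increasing near $0$, and (a) applies.

(c) By (a), $S(r+h)=S(r)$ for $r\ge s$, and $\|\mu_t-\mu_s\|_{\rm var}<2$. Choose an integer $k\ge1$ with $kh\ge s$. Then $\Pi=S(kh)$ is a projection commuting with $S$, and $S(h)\Pi=\Pi$. Take $E_0=\ker\Pi$ and $E_1=\operatorname{ran}\Pi$. It remains to show that $F=\operatorname{ran}\Pi^*\cong E_1^*$ is finite-dimensional.

Every $u\in F$ satisfies $u_h=u$. Hence $q_t(u)=q_s(u)+q_h(u)$ and $q_s(u)\le kq_h(u)$, so

$$
q_s(u)\le\frac{k}{k+1}\,q_t(u).
$$

Moreover, $q_h(u)>0$ for nonzero $u\in F$. Under the first assumption this is immediate. Under the second, $q_h(u)=0$ would give $P(h)\mathbf 1_{\{u>0\}}=\mathbf 1_{\{u>0\}}$, which is discontinuous. Thus $q_t$ is positive definite on $F$.

If $\dim F\ge n$, simultaneous diagonalization gives $v^1,\dots,v^n\in F$ that are orthonormal for $q_t$ and orthogonal for $q_s$. They are independent Gaussian variables under both measures. The variable $Z=n^{-1}\sum_j(v^j)^2$ has mean $1$ under $\mu_t$ and mean at most $k/(k+1)$ under $\mu_s$. Its variance is at most $2/n$ under each. Chebyshev's inequality, applied at the midpoint of $k/(k+1)$ and $1$, gives

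$$
\|\mu_t-\mu_s\|_{\rm var}\ge2-\frac{32(k+1)^2}{n}.
$$

Since the left side is less than $2$, this bounds $n$. ∎
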